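\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\diam}{diam}
\newcommand{\pf}[1]{\noindent{\sc #1:}}
\newcommand{\done}{\hfill\rule{0.5em}{0.5em}\par\bigskip}

\begin{document}

\title{Finding The Brownian Particle\\ Without Thick Points Or Cut Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Run a Brownian motion in $\R^d$, $d\ge3$, from the origin for unit time, and
record only how long it spends in each set of directions. Pemantle, Peres,
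Pitman and Yor showed that this record determines the range of the path, and
that the range determines the endpoint. Their proof rests on theorems about
thick points and cut points. We give a short proof from textbook facts.
The squared distance from the origin at a typical time is an explicit average
density of the recorded measure. The two ends of a three-dimensional path are
the only points of its range around which there are arbitrarily small shells
that the range crosses through a very narrow neck.
\end{abstract}

\section{Introduction}

\begin{quotation}
{\footnotesize\it
`It has long been an axiom of mine that the little things are infinitely the
most important.'}

\vspace{.1in}\noindent{\small Sherlock Holmes, in {\em A Case of Identity}
by A. Conan Doyle.}
\end{quotation}

\noindent
An observer at the origin watches a Brownian particle move away. She sees its
direction but not its distance, and keeps only the total time spent in each
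part of the sky. In three or more dimensions this is enough for her to draw
the whole track and to mark where it ends. The purpose of this note is to give
an elementary proof of that fact.

Let $(W_t,t\ge0)$ be a standard Brownian motion in $\R^d$ with $W_0=0$, and
write $W[a,b]$ for the set of points it visits during $[a,b]$. Put
$\pi(x):=x/|x|$, with $\pi(0)$ any unit vector, and $\Theta_t:=\pi(W_t)$.
The observer's record is the random measure
$$\mu(D):=\int_0^1\one\{\Theta_t\in D\}\,dt,\qquad D\subseteq S^{d-1}.$$
It takes values in the space $\MM$ of Borel probability measures on $S^{d-1}$,
with the $\sigma$-field generated by the maps $m\mapsto m(D)$. Let $\KK$ be
the space of nonempty compact subsets of $\R^d$, with the Hausdorff metric and
its Borel $\sigma$-field.

\begin{theorem}\label{th:main}
{\em (Pemantle, Peres, Pitman and Yor \cite[Theorem 1.2]{PPPY})}
For every $d\ge3$ there are measurable maps $\psi:\MM\to\KK$ and
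$\varphi:\KK\to\R^d$ such that, almost surely,
\begin{align}
\psi(\mu)&=W[0,1],\label{eq:psi}\\
\varphi(\psi(\mu))&=W_1.\label{eq:phi}
\end{align}
\end{theorem}

The proof in \cite{PPPY} starts from the observation that $\Theta$ lingers
near $\Theta_t$ for a time proportional to $|W_t|^2$. It measures this effect
at the directions where $\mu$ is heaviest, using a time change, a conformal
map, and the thick point theorem of Dembo, Peres, Rosen and Zeitouni
\cite{DPRZ}. The endpoint is then found as a limit of cut points of the range.
That step needs Burdzy's theorem that cut points exist \cite{Burdzy}, the
theorem of Burdzy and Lawler that none is a double point \cite{BL}, and two
topological lemmas for measurability.

We keep the starting observation, but use none of these three theorems and
reprove none of them. For the range, it is enough to find $|W_t|$ for almost
every $t$, since this gives the occupation measure of $W$, whose support is
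$W[0,1]$. So we may work at a fixed time, where a variance computation
suffices (Section~\ref{sec:range}). For the endpoint, we replace cut points by
necks of small positive width. Gambler's ruin shows that there are necks
around the two ends, and a union bound shows that no other point has
arbitrarily small ones (Section~\ref{sec:end}).

Both halves borrow from earlier work. The occupation measure of planar
Brownian motion near a typical point was studied by Ray \cite{Ray}, and
M\"orters \cite{Morters} showed that it has an average density, in the sense
of Bedford and Fisher \cite{BF}, for the gauge $r^2\log(1/r)$.
Lemma~\ref{lem:density} is a version of this for cones, made easy by averaging
over a very sparse sequence of radii. The second moment computation in
Lemma~\ref{lem:one} adapts the method by which James and Peres \cite{JP} found
cutpoints of transient random walks; see also \cite[Section 3]{JLP}.
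Qian and Werner \cite{QW} use narrow tubes, together with cut points, to
recognize a single crossing from a planar trace. We have not seen the
description of the ends in Proposition~\ref{pr:tips} elsewhere.

It was conjectured in \cite{PPPY} that the range cannot be recovered when
$d=2$. A recent preprint of Zhao and Zhao \cite{ZZ} states that, on the
contrary, $\mu$ determines the occupation measure of the planar path. Applied
to planar projections of $W$, this gives another route to \eqref{eq:psi}, by
way of the two-dimensional problem. We have seen the statement of their
theorem but not its proof, and we do not use it.

Besides the symmetries of Brownian motion, the strong Markov property,
Blumenthal's zero-one law and H\"older continuity of every order below $1/2$,
we need only the following classical facts about $\R^3$; see for instance
\cite{MP}.
\begin{enumerate}
\item[(1)] Brownian motion tends to infinity, and almost surely does not visit
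a given point at any positive time.
\item[(2)] If $0<a<b\le c\le\infty$, Brownian motion started at radius $b$
reaches radius $c$ before radius $a$ with probability
$(a^{-1}-b^{-1})/(a^{-1}-c^{-1})$. For $c=\infty$ this is the probability of
never reaching radius $a$.
\item[(3)] Let $U$ be uniform on the sphere of radius $\rho$ about the origin.
Its component in any direction is uniform on $[-\rho,\rho]$ (Archimedes), so
for $z$ on the sphere, $\P(|U-z|<v)=(v/2\rho)^2$ when $0\le v\le2\rho$. Also
$\E(\rho/|U-x|)=\min(1,\rho/|x|)$ for all $x$ (Newton).
\end{enumerate}

\section{Recovery of the range}\label{sec:range}

For $\theta\in S^{d-1}$ let $Q_\theta$ be the orthogonal projection onto a
two-dimensional subspace perpendicular to $\theta$. We choose it as a Borel
function of $\theta$, say by applying Gram--Schmidt to
$\theta,e_1,\dots,e_d$. Set
$$r_n:=e^{-n!},\qquad h_n:=r_n^2\log(1/r_n)=r_n^2\,n!,$$
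$$D_n(\theta):=\{y\in S^{d-1}:|Q_\theta y|\le r_n|y\cdot\theta|\}.$$
When $d=3$, the set $D_n(\theta)$ is a pair of small caps centered at
$\pm\theta$. For $m\in\MM$ define
\begin{equation}\label{eq:estimator}
R_N(m,\theta):=\frac1{2N}\sum_{n=1}^N\frac{m(D_n(\theta))}{h_n}.
\end{equation}
This is a jointly measurable function of $(m,\theta)$.

\begin{proposition}\label{pr:radius}
For each $t\in(0,1)$, $R_N(\mu,\Theta_t)\to|W_t|^2$ in probability as
$N\to\infty$.
\end{proposition}

\pf{Proof of \eqref{eq:psi} assuming Proposition \ref{pr:radius}}
By bounded convergence, the limit also holds in measure for the product of
$\P$ and Lebesgue measure on $(0,1)$. Hence it holds almost everywhere along a
deterministic subsequence $(N_j)$. Let $R(m,\theta)$ be the limit of
$R_{N_j}(m,\theta)^{1/2}$ when this exists and is finite, and $0$ otherwise.
By Fubini's theorem, almost surely
$$R(\mu,\Theta_t)\,\Theta_t=W_t\quad\mbox{for almost every }t\in(0,1).$$
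Let $\nu_m$ be the image of $m$ under $\theta\mapsto R(m,\theta)\theta$. Then
$\nu_\mu$ is almost surely the image of Lebesgue measure on $[0,1]$ under
$t\mapsto W_t$. Since $W$ is continuous, its support is $W[0,1]$.

Define $\psi(m)$ to be the support of $\nu_m$ if that is bounded, and $\{0\}$
otherwise. The support meets an open set $O$ exactly when $\nu_m(O)>0$, which
is a measurable condition on $m$. The sets $\{K:K\cap O\ne\emptyset\}$
generate the Borel $\sigma$-field of $\KK$, so $\psi$ is measurable.
\done

The past and the future of time $t$ each contribute half of the limit in
Proposition~\ref{pr:radius}. Time inversion lets one lemma handle both,
including the times near $0$, when $\Theta$ moves arbitrarily fast.

\begin{lemma}\label{lem:density}
Let $B$ be a Brownian motion in $\R^d$ started at $x\ne0$, and let
$\theta:=\pi(x)$. Let $w:[0,\infty)\to[0,1]$ be integrable, with $w(s)\to1$ as
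$s\to0$, and put
$$X_n:=\frac1{h_n}\int_0^\infty w(s)\,\one\{\pi(B_s)\in D_n(\theta)\}\,ds.$$
Then $N^{-1}\sum_{n=1}^NX_n\to|x|^2$ in probability.
\end{lemma}

\pf{Proof of Proposition \ref{pr:radius}}
The process $\widetilde W_u:=(u/t)W_{t^2/u}$ is a standard Brownian motion,
with $\widetilde W_t=W_t$ and $\pi(\widetilde W_u)=\Theta_{t^2/u}$. Writing
the times before $t$ as $t^2/(t+s)$ gives
$$\mu(D)=\int_0^{1-t}\one\{\pi(W_{t+s})\in D\}\,ds
+\int_0^\infty\frac{t^2}{(t+s)^2}\,\one\{\pi(\widetilde W_{t+s})\in D\}\,ds.$$
Given $W_t=x$, each of $(W_{t+s},s\ge0)$ and $(\widetilde W_{t+s},s\ge0)$ is a
Brownian motion started at $x$. Apply Lemma~\ref{lem:density} to each term,
and integrate over $x$.
\done

\pf{Proof of Lemma \ref{lem:density}}
The processes $Y:=Q_\theta B$ and $Z:=B\cdot\theta$ are independent Brownian
motions, the first planar and started at $0$, the second linear and started
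at $|x|$. The event $\pi(B_s)\in D_n(\theta)$ says that $|Y_s|\le r_n|Z_s|$,
and
\begin{equation}\label{eq:disc}
\P\big(|Y_s|\le r_n|Z_s|\,\big|\,Z\big)
=1-\exp\Big(-\frac{r_n^2Z_s^2}{2s}\Big)\le\frac{r_n^2Z_s^2}{2s}.
\end{equation}
Let $\xi_n$ be the part of $X_n$ coming from times in
$I_n:=(r_n^2,r_{n-1}^2]$. These intervals are disjoint, and
$\int_{I_n}ds/(2s)=n!-(n-1)!$. By \eqref{eq:disc},
$$0\le\E(X_n-\xi_n)\le\frac1{n!}\Big(1+\int_{r_{n-1}^2}^\infty
w(s)\,\frac{|x|^2+s}{2s}\,ds\Big)\le\frac{|x|^2(n-1)!+C}{n!}\to0,$$
where $C$ depends only on $x$ and $w$. As $X_n\ge\xi_n$, it suffices to prove
that $\overline\xi_N:=N^{-1}\sum_{n=1}^N\xi_n\to|x|^2$ in probability.

We do this conditionally on $Z$, writing $\E_Z$ for the conditional
expectation. Let $a_n:=\max\{|Z_s|:s\le r_{n-1}^2\}$. As $n\to\infty$ we have
$a_n\to|x|$, and $w(s)Z_s^2\to|x|^2$ uniformly on $I_n$. The two sides of the
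inequality in \eqref{eq:disc} differ on $I_n$ by at most $a_n^4r_n^4/s^2$,
whose integral is at most $a_n^4r_n^2=o(h_n)$. Therefore
\begin{equation}\label{eq:mean}
\E_Z\,\xi_n=\frac1{n!}\int_{I_n}\frac{w(s)Z_s^2}{2s}\,ds+o(1)\to|x|^2.
\end{equation}

Given $Y$ up to any time $u\ge0$, the density of $Y_{u+v}$ is at most
$1/(2\pi v)$. So the part of $\xi_n$ coming from times after $u$ has
conditional mean at most
$$\frac1{h_n}\Big(r_n^2+\int_{r_n^2}^1\frac{r_n^2a_n^2}{2v}\,dv\Big)
=\frac1{n!}+a_n^2=:b_n.$$
Taking $u=0$ gives $\E_Z\,\xi_n\le b_n$. Now write $\xi_k\xi_n$ as a double
integral and condition at the earlier of the two times. For $k>n$ the whole of
$I_k$ precedes $I_n$, while for $k=n$ there are two possible orders. Hence
$$\E_Z\,\xi_k\xi_n\le b_kb_n\quad(k\ne n),\qquad\E_Z\,\xi_n^2\le2b_n^2.$$
Since $b_n\to|x|^2$, it follows that
$\limsup_N\E_Z(\overline\xi_N^{\,2})\le|x|^4$. With \eqref{eq:mean} this gives
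$\E_Z(\overline\xi_N-|x|^2)^2\to0$.
\done

\section{Recovery of the endpoint}\label{sec:end}

In view of \eqref{eq:psi}, we need a measurable $\varphi$ with
$\varphi(W[0,1])=W_1$ almost surely. It is enough to treat $d=3$. Indeed, any
three coordinates of $W$ form a Brownian motion in $\R^3$ whose range is a
continuous function of $W[0,1]$, so that case recovers every coordinate of
$W_1$. From now on $d=3$.

\begin{defn}
For $n\ge2$ let $\eps_n:=n^{-9}$. A set $K\subseteq\R^3$ has an
{\em $n$-neck around $x$} if, for some integer $k$ with $n^7\le k<n^8$,
\begin{equation}\label{eq:neck}
\diam\{y\in K:k\eps_n<|y-x|<(k+1)\eps_n\}\le6\eps_n,
\end{equation}
where $\diam\emptyset=0$. A point $x\in K$ is a {\em tip} of $K$ if $K$ has an
$n$-neck around $x$ for infinitely many $n$.
\end{defn}

The shell in \eqref{eq:neck} lies within distance $1/n$ of $x$. So whether $x$
is a tip depends only on the part of $K$ in an arbitrarily small neighborhood
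of $x$.

\begin{proposition}\label{pr:tips}
Almost surely, the tips of $W[0,1]$ are exactly $0$ and $W_1$.
\end{proposition}

\pf{Proof of \eqref{eq:phi} assuming Proposition \ref{pr:tips}}
Let $\tau(K)$ be the set of nonzero tips of $K$. Because the shell is open,
\eqref{eq:neck} is a closed condition on $(K,x)\in\KK\times\R^3$. Thus
$\{(K,x):x\in\tau(K)\}$ is Borel. Let $\kappa(K,\cdot)$ be a regular
conditional law of $W_1$ given $W[0,1]=K$. Almost surely
$W_1\in\tau(W[0,1])$, so $\kappa(W[0,1],\cdot)$ is almost surely carried by
$\tau(W[0,1])$. But this set is $\{W_1\}$. We may therefore take $\varphi(K)$
to be the mean of $\kappa(K,\cdot)$, or $0$ if there is no mean.
\done

The idea behind Proposition~\ref{pr:tips} is that one strand of the path
leaves an end, while two strands leave any other point. For one strand,
\eqref{eq:neck} has probability at least of order $1/k$. For two, it has
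probability $O(k^{-4})$, small enough to sum over all possible centers. The
next two lemmas supply these estimates.

\begin{lemma}\label{lem:one}
Almost surely, $0$ is a tip of $W[0,1]$.
\end{lemma}

\begin{lemma}\label{lem:two}
Run two independent Brownian motions for all time from the center of a sphere
$\Sigma\subseteq\R^3$ of radius $\rho$, and let $0<\delta<2\rho$. The
probability that the union of their ranges meets $\Sigma$ in a set of diameter
less than $\delta$ is at most $(\delta/2\rho)^4$.
\end{lemma}

\pf{Proof of Proposition \ref{pr:tips}}
By Lemma~\ref{lem:one} and time reversal, $0$ and $W_1$ are almost surely
tips. To exclude other points, extend $W$ to negative times by an independent
Brownian motion, and write $W(\R)$ for the whole range. For each fixed $t$,
the processes $(W_{t+s}-W_t,s\ge0)$ and $(W_{t-s}-W_t,s\ge0)$ are independent
standard Brownian motions.

Let $E_n$ be the event that, for some multiple $t\in[0,1]$ of $n^{-19}$ and
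some integer $k\ge n^7$, the sphere of radius $(k+\frac12)\eps_n$ about $W_t$
meets $W(\R)$ in a set of diameter at most $6\eps_n$. Lemma~\ref{lem:two} with
$\delta=8\eps_n$ gives
$$\P(E_n)\le(n^{19}+1)\sum_{k\ge n^7}(4/k)^4=O(n^{-2}).$$
Fix $\alpha\in(\frac9{19},\frac12)$. Let $\Omega_0$ be the event that only
finitely many $E_n$ occur and $W$ is $\alpha$-H\"older on $[0,1]$. By
Borel--Cantelli, $\P(\Omega_0)=1$. On $\Omega_0$, for all large $n$, every
$x\in W[0,1]$ satisfies $|x-W_t|<\eps_n/2$ for some multiple $t\in[0,1]$ of
$n^{-19}$. The sphere of radius $(k+\frac12)\eps_n$ about this $W_t$ lies in
the shell in \eqref{eq:neck}, so an $n$-neck of $W(\R)$ around $x$ would imply
$E_n$. Thus on $\Omega_0$ no point of $W[0,1]$ is a tip of $W(\R)$.

By Fubini's theorem, $\Omega_0$ has conditional probability one given almost
any path $(W_t,0\le t\le1)$. Fix such a path, and then any point $x$ of its
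range other than $0$ and $W_1$. The two remaining pieces of $W$ are Brownian
motions started at $0$ and $W_1$, and by fact~(1) they almost surely stay a
positive distance from $x$. So the path has an extension in $\Omega_0$ for
which $W(\R)$ and $W[0,1]$ agree near $x$. Hence $x$ is not a tip of $W[0,1]$.
\done

\pf{Proof of Lemma \ref{lem:one}}
For integers $k\ge1$ let $T_k$ be the first time that $|W|=k$, and put
\begin{align*}
F_k&:=\{|W_s-W_{T_k}|\le3\mbox{ for all }s\in[T_k,T_{k+2}]\},\\
A_k&:=\{|W_s|>k+1\mbox{ for all }s\ge T_{k+2}\}.
\end{align*}
On $F_k\cap A_k$ the shell $\{k<|y|<k+1\}$ is visited only during
$[T_k,T_{k+2}]$, so it meets $W[0,\infty)$ in a set of diameter at most $6$.

Consider the first exit after $T_k$ from the ball of radius $3$ about
$W_{T_k}$. By fact~(3), with probability $1/6$ the displacement at that time
has component at least $2$ in the direction of $W_{T_k}$. In that case radius
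$k+2$ has been reached, so $\P(F_k)\ge1/6$. By the strong Markov property and
fact~(2), $A_k$ is independent of the path up to $T_{k+2}$ and has probability
$1/(k+2)$. For $j\le k$, the event $A_j\cap A_k$ requires the path to go from
radius $j+2$ to radius $k+2$ without reaching $j+1$, and then to satisfy
$A_k$. Hence
$$\P(A_j\cap A_k)
=\frac{\frac1{j+1}-\frac1{j+2}}{\frac1{j+1}-\frac1{k+2}}\cdot\frac1{k+2}
=\frac1{(j+2)(k-j+1)}.$$

Let $M_n$ count the integers $k\in[n^7,n^8)$ for which $F_k\cap A_k$ occurs.
Let $H_n$ be the sum of $1/(k+2)$ over all integers in that interval, so that
$H_n\sim\log n$. Then $\E M_n\ge H_n/6$ and $\E M_n^2\le2H_n(1+8\log n)$, and
by Cauchy--Schwarz
$$\P(M_n>0)\ge\frac{(\E M_n)^2}{\E M_n^2}\ge\frac{H_n}{72(1+8\log n)}
\to\frac1{576}.$$
By scaling, $W[0,\infty)$ has an $n$-neck around $0$ with probability at least
$\P(M_n>0)$. So with probability at least $1/576$ this happens for infinitely
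many $n$, and $0$ is a tip of $W[0,\infty)$.

By fact~(1), for each $t>0$ the sets $W[0,t]$ and $W[0,\infty)$ almost surely
agree near $0$. The events that $0$ is a tip of $W[0,t]$ therefore agree up to
null sets for all $t>0$, and have positive probability. By Blumenthal's law
that probability is one.
\done

\pf{Proof of Lemma \ref{lem:two}}
Center $\Sigma$ at the origin and let $\sigma$ be its uniform probability
measure. For $z\in\Sigma$ put $\Lambda_z:=\{y\in\Sigma:|y-z|\ge\delta\}$ and
$$g(x):=\int_{\Lambda_z}\frac{\rho}{|x-y|}\,\sigma(dy).$$
This function is harmonic off $\Lambda_z$. By fact~(3),
$0\le g(x)\le\min(1,\rho/|x|)$ and
$$g(z)=\int_\delta^{2\rho}\frac\rho v\cdot\frac{v}{2\rho^2}\,dv
=1-\frac\delta{2\rho}.$$
Let $B$ be a Brownian motion started at $z$, and stop it if it comes within
distance $\eta\in(0,\delta)$ of $\Lambda_z$. Then $g(B)$ is a martingale
bounded by $1$, which tends to $0$ if $B$ is never stopped. So $B$ is stopped
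with probability at least $g(z)$. The range of Brownian motion is closed by
fact~(1), so letting $\eta\to0$ shows that Brownian motion from $z$ misses
$\Lambda_z$ with probability at most $\delta/2\rho$.

The two motions in the lemma first hit $\Sigma$ at independent uniform points
$z$ and $z'$. The event in question requires $|z-z'|<\delta$, which has
probability $(\delta/2\rho)^2$. It also requires that they go on to miss
$\Lambda_z$ and $\Lambda_{z'}$ respectively, which has conditional probability
at most $(\delta/2\rho)^2$.
\done

\end{document}
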